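\documentclass[12pt]{article}
\usepackage[width=170mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathptmx,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spt}{\mathrm{supp}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ws}{\stackrel{*}{\rightharpoonup}}
\newcommand{\mres}{\mathbin{\vrule height 1.3ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1ex}}

\title{Geometric flows of branched transportation networks\\ via quadratic minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

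\begin{document}
\maketitle

\begin{abstract}
Lohmann and Tonegawa recently constructed a geometric flow of closed integral transportation networks. It is H\"older continuous in the flat norm and is accompanied by rectifiable $1$-varifolds that satisfy a Brakke-type inequality. We give a short proof of their existence theorem under the same assumptions. In each time step, we push the network forward by an almost minimizer of one quadratic functional, following Dziuk's numerical scheme for mean curvature flow. The estimates for the scheme come from its linear Euler--Lagrange equation, and no regularized curvature is needed. The proof gives explicit constants and the motion law for all pairs of times.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Intro}
In the \textit{branched transport problem} of Maddalena, Solimini, and Morel \cite{MSM} and Xia \cite{X}, mass is cheaper to move in bulk. A \textit{transportation network} is a normal rectifiable $1$-current $T=\theta\Ha\mres S$ in $\R^n$, and its cost is
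\[
|T|_\tau(\R^n)=\int_S\tau(|\theta|)\dd\Ha .
\]
The classical choice is $\tau(m)=m^\alpha$ with $\alpha\in(0,1)$. General subadditive $\tau$ were treated by Brancolini and Wirth \cite{BW}.

Lohmann and Tonegawa \cite{LT} proposed to let networks lower this cost through a weighted version of the \textit{Brakke flow} \cite{B78}. Their primary result may be summarized as follows (precise statements are in Section~\ref{Main}):

\medskip\noindent
\textit{Suppose that $\tau$ grows at least linearly. Every closed integral network $T_0$ of finite cost starts a family of integral networks $(T_t)$ that is $1/2$-H\"older continuous in the flat norm. This family is a limit of networks whose $\tau$-weighted varifolds converge, for a.e.\ $t$, to rectifiable varifolds $V_t$. The $V_t$ obey a Brakke-type inequality, and their mass bounds the cost of $T_t$.}

\medskip\noindent
The proof in \cite{LT} adapts the construction of Brakke \cite{B78} and Kim and Tonegawa \cite{KT17}. A time step consists of a cost-reducing Lipschitz deformation, a projection, and a motion along a mollified curvature field. The mollification requires a long series of error estimates. Rectifiability is obtained from a covering argument at small scales and a monotonicity argument at larger ones.

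We prove the same result with a different time step. Given $T$ and a step size $\eps$, we almost minimize
\[
\int_S\Big(|f'|^2+\frac1\eps|f-\id|^2\Big)\tau(|\theta|)\dd\Ha
\]
among Lipschitz maps $f:\R^n\to\R^n$, where $f'$ is the derivative along $S$, and replace $T$ by $f_\#T$. On a finite graph, this amounts to one implicit Euler step of the weighted heat equation for the position vector. Almost minimizers exist trivially, so no regularity of $S$ or $f$ has to be established. The link between the Dirichlet energy and the cost is the elementary inequality
\begin{equation}
\label{key}
|p|-1+\tfrac12|p-\xi|^2\le p\cdot(p-\xi)\qquad\text{for }p,\xi\in\R^n\text{ with }|\xi|=1,
\end{equation}
in which the right-hand side exceeds the left by $\frac12(|p|-1)^2$. We apply it with $p=f'$ and $\xi$ the unit tangent of $S$. The term $\frac12|p-\xi|^2$ then gives an extra dissipation, which controls the errors of the scheme. Testing the Euler--Lagrange equation with a cut-off of $f-\id$ gives Brakke's inequality. Testing it with a cut-off of the position vector gives the density bound needed for rectifiability.

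For smooth and polyhedral surfaces, this time step is due to Dziuk \cite{D91}. Inequalities such as \eqref{key} are the standard tool for proving its stability, see B\"ansch \cite{Ba01} and the survey \cite{BGN}. Convergence to smooth curve-shortening flows is studied, for example, in \cite{Li20}; we are not aware of an earlier use of the scheme to construct Brakke flows. Our density bound rests on the observation that a short one-dimensional set misses most spheres around a point, which we take from \cite[Sec.\ 6]{LT}, cf.\ \cite[Lem.\ 5.2]{KT20}.

There are other variational routes to Brakke flows. Ilmanen's elliptic regularization \cite{I94}, extended to flat chains by Schulze and White \cite{SW}, solves a Plateau problem in space-time and then uses the compactness theorem for Brakke flows. De Gennaro and Stuvard \cite{DS} treat the Almgren--Taylor--Wang scheme for boundaries in ambient dimension at most seven by means of regularity theory. We need none of these tools, and no statement from \cite{LT} or \cite{KT17}.

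Section~\ref{Main} contains the scheme and the main results, and Section~\ref{Prelim} lists the standard facts that we cite. In Section~\ref{Measures} we estimate one time step and obtain the limit measures $(\mu_t)$. The currents $(T_t)$ are constructed in Section~\ref{Flow}. Sections~\ref{Rect} and~\ref{Motion} treat the rectifiability and the motion law of $(V_t)$.

\section{Main results and variational approximation scheme}
\label{Main}
We will prove
\begin{itemize}
\item existence and H\"older continuity of the flow of currents (Theorem~\ref{ThmA}),
\item rectifiability of the associated varifolds (Theorem~\ref{ThmB}),
\item and their motion law (Theorem~\ref{ThmC}).
\end{itemize}
The notation is explained in Section~\ref{Prelim}. We write $\R_+=[0,\infty)$.

\begin{defin}[Transportation cost \cite{BW}]
A function $\tau:\R_+\to\R_+$ is a \textbf{transportation cost} if $\tau(0)=0$ and $\tau$ is non-decreasing, subadditive, and lower semicontinuous.
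\end{defin}

Throughout, we fix a transportation cost $\tau$ and a transportation network $T_0\neq0$ of finite cost, and set
\[
M=|T_0|_\tau(\R^n),\qquad \Omega=\mathrm{conv}(\spt(T_0)).
\]
The first assumption below is always in force. The other two are invoked when needed.

\begin{assump}[Growth]
\label{Growth}
For some $C>0$ we have $\tau(m)\ge Cm$ for all $m\in\R_+$.
\end{assump}
\begin{assump}[Closedness]
\label{Closed}
We have $\partial T_0=0$.
\end{assump}
\begin{assump}[Integrality]
\label{Integral}
The current $T_0$ is integral.
\end{assump}

\begin{defin}[$\eps$-step]
\label{Step}
Let $\eps\in(0,1]$ and let $T$ be a transportation network of finite cost supported in $\Omega$. For Lipschitz maps $f:\R^n\to\R^n$ put
\[
E(f)=\int\Big(|f'|^2+\frac1\eps|f-\id|^2\Big)\dd|T|_\tau .
\]
We call $f=\id+u$ an \textbf{$\eps$-step} for $T$ if
\[
f(\Omega)\subset\Omega,\qquad E(f)\le\inf E+\eps^2,\qquad\text{and}\qquad E(f)\le E(\id+su)\quad\text{for all }s\in[0,1].
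\]
\end{defin}

An $\eps$-step always exists. Take any $f_1$ with $E(f_1)\le\inf E+\eps^2$ and let $f_2$ be its composition with the nearest point projection onto $\Omega$. The projection is $1$-Lipschitz and fixes $\spt(T)$, so $E(f_2)\le E(f_1)$. A minimizer of $E$ on the segment from $\id$ to $f_2$ is then an $\eps$-step, since $\Omega$ is convex.

The scheme is
\[
T^{\eps,0}=T_0,\qquad T^{\eps,\ell+1}=(f^{\eps,\ell})_\#T^{\eps,\ell},\qquad\text{where $f^{\eps,\ell}$ is any $\eps$-step for $T^{\eps,\ell}$.}
\]
By Lemma~\ref{Push}, each $T^{\eps,\ell}$ is a transportation network of finite cost supported in $\Omega$. It is closed if $T_0$ is closed, and integral if $T_0$ is integral. Fix a sequence $\eps_k\searrow0$. For $t\in\R_+$ set
\[
T_t^k=T^{\eps_k,\lfloor t/\eps_k\rfloor},\qquad \mu_t^k=|T_t^k|_\tau,
\]
and let $V_t^k$ be the $\tau$-weighted varifold of $T_t^k$. The following theorems hold along a common subsequence, which does not depend on $t$ and is not relabeled.

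\begin{thm}[{Existence and regularity of $(T_t)$, cf.\ \cite[Thm.\ 2.5]{LT}}]
\label{ThmA}
There are measures $\mu_t$ on $\Omega$ with $\mu_t^k\ws\mu_t$ for all $t\in\R_+$. We have $\mu_0=|T_0|_\tau$, and $t\mapsto\mu_t(\R^n)$ is non-increasing.

Under Assumption~\ref{Closed}, for all $t\in\R_+$ the currents $T_t^k$ converge, in the flat norm and weakly-$*$, to a closed normal current $T_t$ supported in $\Omega$, and
\[
|T_s-T_t|^\flat\le\frac MC\,|s-t|^{1/2}\qquad\text{for all }s,t\in\R_+ .
\]
If Assumption~\ref{Integral} holds as well, then $T_t$ is integral and $|T_t|_\tau\le\mu_t$ for all $t\in\R_+$.
\end{thm}

\begin{thm}[{Rectifiability of $(V_t)$, cf.\ \cite[Thm.\ 2.6]{LT}}]
\label{ThmB}
Let Assumption~\ref{Integral} hold. For a.e.\ $t\in\R_+$ we have $V_t^k\ws V_t$, where $V_t$ is a rectifiable $1$-varifold with $\|V_t\|=\mu_t$ and $\tau(1)/2\le\Theta^1(\mu_t,\cdot)<\infty$ $\mu_t$-a.e. For a.e.\ $t$ there is $h_{V_t}\in L^2(\mu_t;\R^n)$ with
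\[
\delta V_t(g)=-\int g\cdot h_{V_t}\dd\mu_t\qquad\text{for all }g\in C_c^1(\R^n;\R^n).
\]
Moreover, $\int_0^\infty\!\int|h_{V_t}|^2\dd\mu_t\dd t\le M$.
\end{thm}

\begin{thm}[{Motion law, cf.\ \cite[Thm.\ 2.7]{LT}}]
\label{ThmC}
Let Assumption~\ref{Integral} hold. For all $0\le t_1<t_2$ and all $\phi\in C_c^2(\R^n\times\R_+;\R_+)$,
\[
\mu_{t_2}(\phi(\cdot,t_2))-\mu_{t_1}(\phi(\cdot,t_1))\le\int_{t_1}^{t_2}\!\!\int\Big(-\phi|h_{V_t}|^2+h_{V_t}\cdot P^\perp\nabla\phi+\partial_t\phi\Big)\dd V_t(x,P)\dd t .
\]
\end{thm}

These theorems contain all conclusions of \cite[Thms.\ 2.5--2.7]{LT}, with the networks $T_t^k$ in place of the approximating networks used there. No uniqueness is asserted in either work, and we do not claim that the two schemes select the same flow.

\section{Preliminaries}
\label{Prelim}
\subsection{Basic notation}
We write $B_r(x)$ and $\overline B_r(x)$ for open and closed balls, $\Leb$ for the Lebesgue measure on $\R$, and $\mu(\phi)=\int\phi\dd\mu$. The one-dimensional density of $\mu$ at $x$ is $\Theta^1(\mu,x)=\lim_{r\searrow0}\mu(B_r(x))/(2r)$. A line in the Grassmannian $G(n,1)$ is identified with the orthogonal projection $P$ onto it, and $P^\perp=\id-P$.

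\subsection{Currents and transportation networks}
For currents we follow \cite{F}. The mass is denoted by $\Mb$, and the flat norm of a $1$-current is
\[
|T|^\flat=\inf\{\Mb(Z)+\Mb(T-\partial Z)\:|\:Z\text{ a $2$-current}\}.
\]
If $\spt(T)\subset\Omega$, then requiring $\spt(Z)\subset\Omega$ defines $|T|^\flat_\Omega\ge|T|^\flat$. Flat convergence implies weak-$*$ convergence.

A \textbf{transportation network} is a compactly supported normal $1$-current $T=\theta\Ha\mres S$. Here $S\subset\spt(T)$ is a countably $\Ha$-rectifiable Borel set with $\Ha(S)<\infty$, and $\theta$ is an integrable, non-vanishing tangent vector field on $S$. We put
\[
\xi=\theta/|\theta|,\qquad |T|_\tau=\tau(|\theta|)\Ha\mres S .
\]
Assumption~\ref{Growth} gives $\Mb(T)\le|T|_\tau(\R^n)/C$. If $T$ is integral, then $\tau(|\theta|)\ge\tau(1)>0$ a.e.\ on $S$.

A Lipschitz map $g:\R^n\to\R^m$ has a tangential derivative $g'$ in direction $\xi$ at $\Ha$-a.e.\ point of $S$. The product rule holds, $\id'=\xi$, and $|g'|\le\Lip(g)$. For Borel $w\ge0$ we have the area formula \cite[3.2.19, 3.2.20]{F}
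\begin{equation}
\label{area}
\int_Sw|g'|\dd\Ha=\int_{\R^m}\sum_{x\in S\cap g^{-1}(y)}w(x)\dd\Ha(y).
\end{equation}

\begin{lem}[Lipschitz pushforward]
\label{Push}
Let $T$ be a transportation network supported in $\Omega$, and let $f=\id+u$ be Lipschitz with $f(\Omega)\subset\Omega$. Then $f_\#T$ is a transportation network supported in $\Omega$. It is closed if $T$ is closed, and integral if $T$ is integral. For continuous $\phi\ge0$,
\begin{equation}
\label{pushcost}
|f_\#T|_\tau(\phi)\le\int\phi(f)|f'|\dd|T|_\tau .
\end{equation}
If $\partial T=0$, then
\begin{equation}
\label{pushflat}
|f_\#T-T|_\Omega^\flat\le\frac1C\int|u|(1+|u'|)\dd|T|_\tau .
\end{equation}
\end{lem}
\begin{proof}
By \cite[4.1.14, 4.1.30]{F}, the pushforward commutes with $\partial$, preserves normal and integral currents, and has the form $f_\#T=\eta\Ha\mres f(S)$ with $|\eta(y)|\le\sum_{x\in S\cap f^{-1}(y)}|\theta(x)|$. For $\Ha$-a.e.\ $y$ this sum has finitely many terms, by \eqref{area} with $w=1$. Since $\tau$ is monotone and subadditive, $\tau(|\eta(y)|)\le\sum_{x\in S\cap f^{-1}(y)}\tau(|\theta(x)|)$. Now \eqref{area} gives \eqref{pushcost}.

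Let $\partial T=0$ and $H(s,x)=x+su(x)$. The homotopy formula \cite[4.1.9, 4.1.14]{F} states that $f_\#T-T=\partial Z$ for $Z=H_\#(\llbracket0,1\rrbracket\times T)$, which is supported in $\Omega$. The Jacobian of $H$ on $[0,1]\times S$ is $|u\wedge(\xi+su')|\le|u|(1+|u'|)$. Hence $\Mb(Z)\le\int_S|u|(1+|u'|)|\theta|\dd\Ha$, and $|\theta|\le\tau(|\theta|)/C$.
\end{proof}

\begin{thm}[{Federer--Fleming compactness \cite[4.2.17]{F}}]
\label{FF}
For $N\in\R_+$, the normal $1$-currents supported in the compact convex set $\Omega$ with $\Mb(T)+\Mb(\partial T)\le N$ form a $|\cdot|_\Omega^\flat$-compact set. So do the integral currents among them.
\end{thm}

\begin{thm}[{Lower semicontinuity of the cost \cite[Sec.\ 2]{CDMS}}]
\label{LSC}
If $T_i$ and $T$ are transportation networks supported in $\Omega$ and $|T_i-T|_\Omega^\flat\to0$, then $|T|_\tau(A)\le\liminf_i|T_i|_\tau(A)$ for every open $A\subset\R^n$.
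\end{thm}

\subsection{Varifolds}
A $1$-varifold $V$ is a Radon measure on $\R^n\times G(n,1)$. Its weight $\|V\|$ is its projection to $\R^n$, and its first variation is $\delta V(g)=\int P:\mathrm Dg(x)\dd V(x,P)$. We call $V$ rectifiable if $\|V\|=w\Ha\mres S$ for a countably $\Ha$-rectifiable set $S$ and $V$ is the image of $\|V\|$ under $x\mapsto(x,T_xS)$. In this case $\Theta^1(\|V\|,\cdot)=w$ and $T_xS$ is the approximate tangent line of $\|V\|$ almost everywhere. In particular, \emph{a rectifiable varifold is determined by its weight} \cite[Sec.\ 3.5]{A72}.

The \textbf{$\tau$-weighted varifold} of a network $T$ of finite cost is the rectifiable varifold $V$ with weight $|T|_\tau$. It satisfies $\delta V(g)=\int\xi\cdot g'\dd|T|_\tau$.

\begin{thm}[{Allard's rectifiability theorem \cite[Sec.\ 5.5]{A72}}]
\label{Allard}
Let $V$ be a $1$-varifold such that $\delta V$ is a Radon measure and $\limsup_{r\searrow0}\|V\|(\overline B_r(x))/r>0$ for $\|V\|$-a.e.\ $x$. Then $V$ is rectifiable.
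\end{thm}

\section{\texorpdfstring{Geometric flow $(\mu_t)$ as a limit of $\tau$-weight measures}{Geometric flow of measures as a limit of weight measures}}
\label{Measures}
We begin with a single time step. The three estimates below are discrete versions of the dissipation of cost, of the identity ``velocity equals curvature'', and of Brakke's inequality.

\begin{prop}[Estimates for one step]
\label{OneStep}
Let $f=\id+u$ be an $\eps$-step for $T$. Write
\[
\mu=|T|_\tau,\qquad\tilde\mu=|f_\#T|_\tau,\qquad v=\frac u\eps,\qquad e=\int\Big(|v|^2+\frac1\eps|u'|^2\Big)\dd\mu .
\]
Then
\begin{equation}
\label{diss}
\tilde\mu(\R^n)+\eps\int|v|^2\dd\mu+\frac12\int|u'|^2\dd\mu\le\mu(\R^n).
\end{equation}
For every Lipschitz map $g:\R^n\to\R^n$,
\begin{equation}
\label{var}
\Big|\int(\xi\cdot g'+v\cdot g)\dd\mu\Big|\le\sqrt\eps\,(1+\sqrt e)\Big(\int(|g|^2+|g'|^2)\dd\mu\Big)^{1/2}.
\end{equation}
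For every $\phi\in C_c^2(\R^n;\R_+)$, with $P=\xi\otimes\xi$,
\begin{equation}
\label{local}
\frac{\tilde\mu(\phi)-\mu(\phi)}\eps\le\int\big(-\phi|v|^2+v\cdot P^\perp\nabla\phi\big)\dd\mu+c\sqrt\eps\,(1+e),
\end{equation}
where $c$ depends only on a bound for the $C^2$ norm of $\phi$.
\end{prop}
\begin{proof}
\underline{STEP 1 (Euler--Lagrange equation):} For Lipschitz $g$ we have $E(f+sg)=E(f)+2sL(g)+s^2Q(g)$, where
\[
L(g)=\int(f'\cdot g'+v\cdot g)\dd\mu,\qquad Q(g)=\int\Big(|g'|^2+\frac1\eps|g|^2\Big)\dd\mu .
\]
By Definition~\ref{Step}, $2sL(g)+s^2Q(g)\ge-\eps^2$ for all $s\in\R$, and $E(f-su)\ge E(f)$ for $s\in[0,1]$. Therefore
\begin{equation}
\label{EL}
|L(g)|\le\eps\,Q(g)^{1/2}\qquad\text{and}\qquad L(u)\le0 .
\end{equation}

\underline{STEP 2 (Inequalities \eqref{diss} and \eqref{var}):} Note that $f'=\xi+u'$. By \eqref{pushcost} and \eqref{key},
\[
\tilde\mu(\R^n)-\mu(\R^n)+\frac12\int|u'|^2\dd\mu\le\int f'\cdot u'\dd\mu=L(u)-\eps\int|v|^2\dd\mu ,
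\]
and $L(u)\le0$ gives \eqref{diss}. The integral on the left of \eqref{var} equals $L(g)-\int u'\cdot g'\dd\mu$. Thus \eqref{var} follows from \eqref{EL}, $\eps\le1$, and $\int|u'|^2\dd\mu\le\eps e$.

\underline{STEP 3 (Inequality \eqref{local}):} We use \eqref{key}, Taylor's theorem, and $\big||f'|-1\big|\le|u'|$. Almost everywhere on $S$,
\begin{align*}
\phi(f)|f'|-\phi&=\phi\,(|f'|-1)+(\phi(f)-\phi)+(\phi(f)-\phi)(|f'|-1)\\
&\le\phi\,f'\cdot u'+\nabla\phi\cdot u+c\,(|u|^2+|u||u'|)\\
&\le f'\cdot(\phi u)'+u\cdot P^\perp\nabla\phi+c\,(|u|^2+|u||u'|).
\end{align*}
The last line, with a larger $c$, follows from $f'\cdot(\phi u)'=\phi f'\cdot u'+(\nabla\phi\cdot\xi)(\xi\cdot u+u'\cdot u)$. Integrating and using \eqref{pushcost}, we get
\[
\tilde\mu(\phi)-\mu(\phi)\le\eps\int\big(-\phi|v|^2+v\cdot P^\perp\nabla\phi\big)\dd\mu+L(\phi u)+c\int(|u|^2+|u||u'|)\dd\mu .
\]
Since $Q(\phi u)\le c\,Q(u)=c\,\eps e$, we have $|L(\phi u)|\le c\,\eps^{3/2}\sqrt e$ by \eqref{EL}. Finally, $\int|u|^2\dd\mu\le\eps^2e$ and $\int|u'|^2\dd\mu\le\eps e$ give
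\begin{equation}
\label{error}
\int(|u|^2+|u||u'|)\dd\mu\le2\eps^{3/2}e .\qedhere
\end{equation}
\end{proof}

For $t\in[\ell\eps_k,(\ell+1)\eps_k)$, let $v_t^k$ and $e_k(t)$ be the quantities $v$ and $e$ of the step $f^{\eps_k,\ell}$. By \eqref{diss}, the function $t\mapsto\mu_t^k(\R^n)$ is non-increasing, and summation over $\ell$ gives
\begin{equation}
\label{apriori}
\mu_t^k(\R^n)\le M,\qquad\int_0^\infty\!\!\int|v_t^k|^2\dd\mu_t^k\dd t\le M,\qquad\int_0^\infty e_k(t)\dd t\le2M .
\end{equation}
By the Cauchy--Schwarz inequality, for measurable $I\subset\R_+$ and all $t$,
\begin{equation}
\label{slab}
\int_I\int|v_s^k|\dd\mu_s^k\dd s\le M\Leb(I)^{1/2}\qquad\text{and}\qquad\int|v_t^k|\dd\mu_t^k\le M+e_k(t).
\end{equation}
From now on, the constants $c$ may also depend on $M$.

\begin{prop}[Limit measures]
\label{LimitMeasures}
Along a subsequence, $\mu_t^k\ws\mu_t$ for all $t\in\R_+$. Moreover, $\mu_0=|T_0|_\tau$ and $t\mapsto\mu_t(\R^n)$ is non-increasing.
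\end{prop}
\begin{proof}
Fix $\phi\in C_c^2(\R^n;\R_+)$. The step function $t\mapsto\mu_t^k(\phi)$ takes values in $[0,M\sup\phi]$. By \eqref{local}, \eqref{slab}, and \eqref{apriori}, its upward jumps in $[0,R]$ add up to at most $c\int_0^R(1+e_k)\dd t\le c(R+2M)$. Its variation on $[0,R]$ is therefore bounded independently of $k$, and Helly's selection theorem gives a subsequence that converges for every $t$. Now take a diagonal subsequence over a countable set of such $\phi$ whose restrictions are dense in $C(\Omega;\R_+)$. The remaining claims hold for each $k$ and pass to the limit because $\Omega$ is compact.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{ThmA}: geometric flow of networks $(T_t)$}{Geometric flow of networks}}
\label{Flow}
\begin{proof}
In view of Proposition~\ref{LimitMeasures}, we may assume that $\partial T_0=0$.

\underline{STEP 1 (H\"older estimate and convergence):} By \eqref{pushflat} and \eqref{error}, one step moves the current by at most $C^{-1}(\eps\int|v|\dd\mu+2\eps^{3/2}e)$ in the norm $|\cdot|_\Omega^\flat$. The steps leading from $T_s^k$ to $T_t^k$ occupy a time interval of length at most $|s-t|+\eps_k$. Hence \eqref{slab} and \eqref{apriori} yield
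\begin{equation}
\label{holder}
|T_s^k-T_t^k|_\Omega^\flat\le\frac MC\Big((|s-t|+\eps_k)^{1/2}+4\eps_k^{1/2}\Big).
\end{equation}
All $T_t^k$ are closed, are supported in $\Omega$, and have mass at most $M/C$. By Theorem~\ref{FF}, a diagonal subsequence converges for all rational $t$. By \eqref{holder}, it is then a Cauchy sequence for every $t\in\R_+$, and so it converges to a closed normal current $T_t$ supported in $\Omega$. Letting $k\to\infty$ in \eqref{holder} gives the H\"older estimate.

\underline{STEP 2 (Integrality and cost):} If $T_0$ is integral, then so is $T_t$ by Theorem~\ref{FF}. For open $A$, Theorem~\ref{LSC} gives $|T_t|_\tau(A)\le\liminf_k\mu_t^k(A)\le\mu_t(\overline A)$. Letting $A$ shrink to a compact set $K$, we obtain $|T_t|_\tau(K)\le\mu_t(K)$. Thus $|T_t|_\tau\le\mu_t$ by inner regularity.
\end{proof}

\begin{rem}[No initial loss of cost]
Let $T_0$ be closed and integral. Theorems~\ref{ThmA} and~\ref{LSC} give $\mu_0(A)\le\liminf_{t\searrow0}\mu_t(A)$ for all open $A$. Since $\mu_t(\R^n)\le\mu_0(\R^n)$, it follows that $\mu_t\ws|T_0|_\tau$ as $t\searrow0$.
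\end{rem}

\section{\texorpdfstring{Rectifiability of $(V_t)$}{Rectifiability of the varifolds}}
\label{Rect}
Inequality \eqref{var} bounds the first variation of $V_t^k$ only up to a small error involving $g'$. In dimension one, this is enough for a lower density bound in the limit. The reason is that a short set admits a radial cut-off function whose derivative along the set vanishes.

\begin{prop}[Rectifiability of limits]
\label{Density}
Let $V_k\ws V$, where $V_k$ is a rectifiable $1$-varifold with finite weight $\mu_k=w_k\Ha\mres S_k$ and unit tangent $\xi_k$. Assume that $S_k\subset\Omega$ and $w_k\ge\lambda>0$. Suppose that there are measures $\nu_k$ on $\Omega$ of uniformly bounded mass and numbers $\sigma_k\to0$ such that
\begin{equation}
\label{hyp}
\Big|\int\xi_k\cdot g'\dd\mu_k\Big|\le\int|g|\dd\nu_k+\sigma_k\big(\sup|g|+\Lip(g)\big)
\end{equation}
for all compactly supported Lipschitz maps $g:\R^n\to\R^n$. Then $V$ is rectifiable and $\Theta^1(\|V\|,\cdot)\ge\lambda/2$ holds $\|V\|$-a.e.
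\end{prop}
\begin{proof}
Write $\mu=\|V\|$ and pass to a subsequence with $\nu_k\ws\nu$. Then $|\delta V(g)|\le\int|g|\dd\nu$ for $g\in C_c^1(\R^n;\R^n)$, so $\delta V$ is a Radon measure. By the differentiation theorem for Radon measures \cite[Thm.\ 2.22]{AFP}, $\mu$-a.e.\ $x$ lies in $\spt(\mu)$ and is such that $\nu(B_\rho(x))/\mu(B_\rho(x))$ has a finite limit as $\rho\searrow0$. Fix such an $x$. Every sufficiently small $r>0$ satisfies
\begin{equation}
\label{small}
r\,\nu(B_\rho(x))\le\tfrac12\mu(B_\rho(x))\qquad\text{for all }\rho\in(0,r].
\end{equation}
By Theorem~\ref{Allard}, it suffices to show that $\mu(\overline B_r(x))\ge\lambda r$ for these $r$.

\underline{STEP 1 (Cut-off function):} The map $y\mapsto|y-x|$ is $1$-Lipschitz. Hence the image of $S_k\cap B_r(x)$ under this map lies in a Borel set $A_k\subset\R_+$ with
\[
\Leb(A_k)\le\Ha(S_k\cap B_r(x))\le\mu_k(B_r(x))/\lambda .
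\]
Define
\[
\beta_k(\rho)=\Leb\big((\rho,r)\setminus A_k\big),\qquad\chi_k(y)=\beta_k(|y-x|).
\]
The function $\chi_k$ is non-negative, $1$-Lipschitz, radially non-increasing, and zero outside $B_r(x)$. Furthermore,
\begin{equation}
\label{centre}
\chi_k(x)\ge r-\mu_k(B_r(x))/\lambda .
\end{equation}
The derivative of the Lipschitz function $\beta_k$ vanishes a.e.\ on $A_k$, so $\beta_k(A_k)$ is a null set. Since $\chi_k(S_k)\subset\beta_k(A_k)\cup\{0\}$, the area formula \eqref{area} shows that $\chi_k'=0$ a.e.\ on $S_k$.

\underline{STEP 2 (Testing):} The field $g(y)=\chi_k(y)(y-x)$ satisfies $\xi_k\cdot g'=\chi_k$ a.e.\ on $S_k$, as well as $|g|\le r\chi_k\le r^2$ and $\Lip(g)\le2r$. Thus \eqref{hyp} gives
\[
\int\chi_k\dd\mu_k\le r\int\chi_k\dd\nu_k+\sigma_k(r^2+2r).
\]
By the Arzel\`a--Ascoli theorem, a subsequence of $(\chi_k)$ converges uniformly to some $\chi$. For $s>0$, the set $\{\chi>s\}$ is empty or a ball $B_\rho(x)$ with $\rho\le r$. Integrating \eqref{small} over $s$, we obtain
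\[
\int\chi\dd\mu\le r\int\chi\dd\nu\le\frac12\int\chi\dd\mu .
\]
Hence $\int\chi\dd\mu=0$. As $\chi$ is continuous and $x\in\spt(\mu)$, this forces $\chi(x)=0$. Now \eqref{centre} gives $\lambda r\le\limsup_k\mu_k(B_r(x))\le\mu(\overline B_r(x))$.
\end{proof}

The rest of the proof consists of familiar compactness arguments. For the truncation in STEP~2, compare \cite{LiuT}. For the weak limit in STEP~3, compare \cite[Thm.\ 4.4.2]{H86}.

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Let $\mathcal K$ be the set of varifolds on $\Omega\times G(n,1)$ of mass at most $M$. It is weakly-$*$ compact and contains all $V_t^k$. Fix a metric $d\le1$ on $\mathcal K$ that induces the weak-$*$ topology.

\underline{STEP 1 (Fixed time):} Let $t\in\R_+$ and suppose that $V_t^k\ws V$ along a subsequence on which $e_k(t)$ is bounded. By \eqref{var} and \eqref{slab}, Proposition~\ref{Density} applies with
\[
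\lambda=\tau(1),\qquad\nu_k=|v_t^k|\mu_t^k,\qquad\sigma_k=\sqrt{\eps_kM}\,\big(1+\sqrt{e_k(t)}\big).
\]
So $V$ is rectifiable with density at least $\tau(1)/2$. Its weight is $\mu_t$, and therefore $V$ does not depend on the subsequence.

\underline{STEP 2 (Convergence for a.e.\ $t$):} Let $N,R>0$. By STEP~1 and the compactness of $\mathcal K$, for every $t$ we have
\[
1_{\{e_k+e_l\le N\}}(t)\,d(V_t^k,V_t^l)\to0\qquad\text{as }k,l\to\infty .
\]
By \eqref{apriori}, $\Leb(\{e_k+e_l>N\})\le4M/N$. Dominated convergence, followed by $N\to\infty$, shows that $\int_0^Rd(V_t^k,V_t^l)\dd t\to0$ as $k,l\to\infty$. We pass to a subsequence with $\int_0^kd(V_t^k,V_t^{k+1})\dd t\le2^{-k}$. Then $V_t^k$ converges for a.e.\ $t$ to a varifold $V_t$, which depends measurably on $t$. Fatou's lemma and \eqref{apriori} give $\liminf_ke_k(t)<\infty$ for a.e.\ $t$ along this subsequence. By STEP~1, $V_t$ is rectifiable and has the stated weight and density bound for a.e.\ $t$.

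\underline{STEP 3 (Curvature):} On $X=\Omega\times G(n,1)\times\R_+$ consider
\[
\mathrm dW_k=\mathrm dV_t^k\dd t,\qquad\mathrm dW=\mathrm dV_t\dd t,\qquad v_k(x,P,t)=v_t^k(x).
\]
We have $W_k\ws W$ by dominated convergence, and $\int|v_k|^2\dd W_k\le M$ by \eqref{apriori}. After passing to a subsequence, $v_kW_k$ converges weakly-$*$. By the Cauchy--Schwarz inequality, the limit is a functional of norm at most $\sqrt M$ on $L^2(W;\R^n)$. Hence
\begin{equation}
\label{weak}
v_kW_k\ws hW\qquad\text{for a Borel map $h$ with}\qquad\int|h|^2\dd W\le M .
\end{equation}
For $\psi\in C_c(X;\R_+)$, integrate $\psi|v_k|^2\ge2\psi\,v_k\cdot g-\psi|g|^2$ with $g\in C_c(X;\R^n)$. Letting $k\to\infty$ and then $g\to h$ in $L^2(W;\R^n)$ gives
\begin{equation}
\label{lsc}
\int\psi|h|^2\dd W\le\liminf_k\int\psi|v_k|^2\dd W_k .
\end{equation}
For a.e.\ $t$, the varifold $V_t$ is rectifiable, so $P$ is $V_t$-a.e.\ a function of $x$. Thus $h(x,P,t)=h_{V_t}(x)$ holds $V_t$-a.e.\ for some $h_{V_t}\in L^2(\mu_t;\R^n)$.

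Finally, let $g\in C_c^1(\R^n;\R^n)$ and $\zeta\in C_c(\R_+)$. Integrate \eqref{var} against $\zeta$. The error is $O(\sqrt{\eps_k})$ by \eqref{apriori}, so in the limit
\[
\int_0^\infty\zeta(t)\Big(\delta V_t(g)+\int g\cdot h_{V_t}\dd\mu_t\Big)\dd t=0 .
\]
Letting $g$ run through a countable set that is dense in the $C^1$ norm, we conclude that $h_{V_t}$ is the generalized curvature of $V_t$ for a.e.\ $t$. The integral bound is contained in \eqref{weak}.
\end{proof}

\section{\texorpdfstring{Motion law of $(V_t)$}{Motion law of the varifolds}}
\label{Motion}
It remains to sum \eqref{local} over the time steps and to pass to the limit. We keep the notation $W_k$, $W$, $v_k$, $h$ of Section~\ref{Rect}.

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Write $\phi_t=\phi(\cdot,t)$ and, for $z\in\R^n$,
\[
F(z)=-\phi|z|^2+z\cdot P^\perp\nabla\phi+\partial_t\phi ,
\]
regarded as a function on $X$. Constants $c$ depend only on $\phi$ and $M$.

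\underline{STEP 1 (Summation):} Let $\eps=\eps_k$ and let $s$ be a multiple of $\eps$. Since $\mu_t^k=\mu_s^k$ for $t\in[s,s+\eps)$,
\[
\mu_{s+\eps}^k(\phi_{s+\eps})-\mu_s^k(\phi_s)=(\mu_{s+\eps}^k-\mu_s^k)(\phi_{s+\eps})+\int_s^{s+\eps}\mu_t^k(\partial_t\phi_t)\dd t .
\]
We estimate the first term on the right by \eqref{local}. Replacing $\phi_{s+\eps}$ by $\phi_t$ with $t\in[s,s+\eps)$ changes the integral in \eqref{local} by at most $c\,\eps(1+e_k(t))$, see \eqref{slab}. Put $a_k=\eps_k\lfloor t_1/\eps_k\rfloor$ and $b_k=\eps_k\lfloor t_2/\eps_k\rfloor$. Summing over the steps in $[a_k,b_k)$ and using \eqref{apriori}, we obtain
\begin{equation}
\label{summed}
\mu_{t_2}^k(\phi_{b_k})-\mu_{t_1}^k(\phi_{a_k})\le\int1_{[a_k,b_k)}(t)\,F(v_k)\dd W_k+c\sqrt{\eps_k}\,(t_2+2M).
\end{equation}

\underline{STEP 2 (Limit):} The left-hand side of \eqref{summed} converges to $\mu_{t_2}(\phi_{t_2})-\mu_{t_1}(\phi_{t_1})$. For small $\delta\in(0,1)$, take $\zeta\in C_c((t_1,t_2);[0,1])$ with $\zeta=1$ on $[t_1+\delta,t_2-\delta]$. For large $k$, the function $1_{[a_k,b_k)}-\zeta$ takes values in $[0,1]$ and vanishes outside a set of measure $3\delta$. Since $\phi\ge0$, we have $F(v_k)\le c(1+|v_k|)$. So \eqref{slab} gives
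\[
\int(1_{[a_k,b_k)}-\zeta)F(v_k)\dd W_k\le c\sqrt\delta .
\]
By $W_k\ws W$, \eqref{weak}, and \eqref{lsc} with $\psi=\zeta\phi$, we have $\limsup_k\int\zeta F(v_k)\dd W_k\le\int\zeta F(h)\dd W$. Therefore
\[
\mu_{t_2}(\phi_{t_2})-\mu_{t_1}(\phi_{t_1})\le\int\zeta F(h)\dd W+c\sqrt\delta .
\]
As $F(h)$ is $W$-integrable, letting $\delta\searrow0$ proves the theorem.
\end{proof}

\end{document}
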